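\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\bI}{\overline{\mathcal I}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\un}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\MI}{\operatorname{MI}}
\renewcommand{\H}{\operatorname{H}}

\begin{document}

\title{Local dynamics and maximal neural complexity}
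\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The neural complexity of Edelman, Sporns and Tononi averages the mutual information between a subsystem and its complement. Buzzi and Zambotti found its maximal growth rate by a global random construction, and asked whether local rules can produce nearly maximal complexity, and how fast. We show that every nontrivial linear cellular automaton over a prime field, in any dimension, drives every totally ergodic initial law to the largest complexity compatible with its entropy, along a set of times of density one. This holds for all intricacies at once. For directed rules it also holds on finite chains, with a relaxation time independent of their length. We then find the optimal speed in dimension one: $n$ steps of local rules can bring independent neurons within order $n^{-2}$ of the maximal complexity per neuron, and no closer.
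\end{abstract}

\maketitle

\section{Introduction}

\subsection{Complexity from local rules}
Statistical mechanics explains how local interactions produce disorder. It is less clear how they produce the states, intermediate between order and disorder, that one calls complex. To make this a mathematical question one needs a measure of complexity. In their work on the brain, G.~Edelman, O.~Sporns and G.~Tononi \cite{TSE} proposed the \emph{neural complexity}, which is large when small groups of neurons are nearly independent and large groups are strongly dependent.

J.~Buzzi and L.~Zambotti \cite{BZ1} placed it in a class of functionals called \emph{intricacies}, and in \cite{BZ2} they computed the maximal growth rate of each of them. Their approximate maximizers are uniform measures on random sets of configurations. Explicit ones come from codes achieving the capacity of the erasure channel, such as Reed--Muller codes \cite{KKMPSU}. Neither construction comes from a local dynamics. Both \cite{BZ1} and \cite{BZ2} ask whether local rules can bring a system to high complexity. The second paper asks for one rule that works for many initial laws, and the first asks at what speed this can happen.

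We answer these questions. One of the simplest rules already works: each binary neuron adds to its state that of its left neighbor, modulo~$2$. It requires no randomness, no tuning and almost no assumption on the initial law.

Linear rules of this kind have long been known to \emph{randomize} many initial laws, meaning that each fixed finite group of sites becomes uniform along a set of times of density one. This goes back to Miyamoto \cite{Miyamoto} and Lind \cite{Lind} for independent sites, and was extended under various mixing conditions in \cite{FMMN,PY1,PY2,HST}. Intricacy is governed instead by subsystems containing a positive fraction of all the sites. Maximal neural complexity at positive entropy implies local uniformity, but the converse is false (Lemma~\ref{lem:local} and Example~\ref{ex:repeat}).

\subsection{Intricacy}
Throughout the paper $d$ is a prime, $\F:=\Z/d\Z$, and logarithms are in base $d$. We write $\H$ for entropy and $\MI$ for mutual information. A {\bf system} is a finite family $X=(X_i)_{i\in I}$ of $\F$-valued random variables. With $X_S:=(X_i)_{i\in S}$, its neural complexity, normalized as in \cite{BZ1}, is
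\[
\I(X):=\frac1{|I|+1}\sum_{S\subset I}\binom{|I|}{|S|}^{-1}\MI(X_S,X_{S^c}).
\]
A {\bf $p$-sample} of a set is a random subset $S$ containing each element independently with probability $p$. Samples are always independent of the systems under study. We put $\H_X(p):=\H(X_S\mid S)$ for a $p$-sample $S$ of $I$. By \cite[Theorem 1.2]{BZ1}, the {\bf intricacies} are exactly the functionals
\begin{equation}\label{eq:intricacy}
\I^c(X)=2\int_{[0,1]}\H_X(p)\,\lambda_c(dp)-\H(X),
\end{equation}
where $\lambda_c$ is a probability measure invariant under $p\mapsto1-p$. Lebesgue measure gives $\I$. Since $\H_X(p)\leq\min\{p|I|,\H(X)\}$, a system with entropy $x|I|$ satisfies
\begin{equation}\label{eq:upper}
\frac{\I^c(X)}{|I|}\leq i^c(x):=2\int_{[0,1]}(p\wedge x)\,\lambda_c(dp)-x .
\end{equation}
This bound is asymptotically sharp \cite{BZ2}. For the neural complexity it equals $x(1-x)$, so the absolute maximum per neuron is $1/4$.

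\subsection{Linear automata}
Fix $D\geq1$ and let $(\sigma^vX)_t:=X_{t-v}$ for $v,t\in\Z^D$. A {\bf stationary system} is a family $X=(X_t)_{t\in\Z^D}$ of $\F$-valued random variables whose law is invariant under every $\sigma^v$. With $\Lambda_N:=\{0,\dots,N-1\}^D$, its entropy and its intricacy per site are
\[
h(X):=\lim_{N\to\infty}\frac{\H(X_{\Lambda_N})}{N^D},\qquad
\bI^c(X):=\lim_{N\to\infty}\frac{\I^c(X_{\Lambda_N})}{N^D}.
\]
The second quantity was introduced by Petersen and Wilson \cite{PW}. We call $X$ {\bf totally ergodic} if its law is ergodic under each $\sigma^v$, $v\neq0$. Every mixing law is totally ergodic.

\begin{definition}
A {\bf linear automaton} is a map $T=f(\sigma)=\sum_vf_v\sigma^v$ on $\F^{\Z^D}$, where $f$ is a Laurent polynomial over $\F$ with at least two nonzero coefficients. Its radius is $r:=\max\{|v|_\infty:f_v\neq0\}$.

It is {\bf directed} if $D=1$ and $f$ is a polynomial with $f_0\neq0$. The same formula, with the states of missing neighbors set to $0$, then defines a bijection $T_N$ of $\F^{\Lambda_N}$.
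\end{definition}

The rule described above is $T=1+\sigma$ with $d=2$.

\subsection{Main results}
A linear automaton conserves entropy (Lemma~\ref{lem:conserve}), so \eqref{eq:upper} limits the intricacy it can create. Our first result is that it reaches this limit. A {\bf periodic set} is a finite union of progressions $a+q\N$.

\begin{theorem}\label{thm:main}
Let $T$ be a linear automaton and $X$ a totally ergodic stationary system with entropy $x$. For every $\eps>0$ there is a periodic set $\cG\subset\N$ of density at least $1-\eps$ with the following properties.
\begin{enumerate}
\item For all $n\in\cG$ and all intricacies,
\[
i^c(x)-\eps\leq\bI^c(T^nX)\leq i^c(x).
\]
\item If $T$ is directed, there is $N_0$ such that for all $N\geq N_0$, all $n\in\cG$ and all intricacies,
\[
\Big|\frac1N\,\I^c\big(T_N^n(X_{\Lambda_N})\big)-i^c(x)\Big|\leq\eps.
\]
\end{enumerate}
In particular, the neural complexity per site of $T^nX$ tends to $x(1-x)$ along a set of times of density one.
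\end{theorem}

For instance, let binary neurons fire independently with probability $0.110\ldots$, so that $x=1/2$. Then $1+\sigma$ takes their neural complexity from $0$ to the absolute maximum $1/4$.

\begin{remark}
1. Exceptional times cannot be avoided, and ergodicity cannot replace total ergodicity: see Examples~\ref{ex:times} and~\ref{ex:period}.

2. The proof shows that, for $n\in\cG$, a $p$-sample of $T^nX$ has entropy per site close to $p\wedge x$. It is thus nearly uniform if $p\leq x$, and carries nearly all the information in $X$ if $p\geq x$. For $T=1+\sigma$, this says that randomly chosen translates of a typical row of Pascal's triangle modulo $d$ compress the source at the optimal rate, up to a small entropy per site.
\end{remark}

For independent initial states we get a rate and explicit times. This gives approximate maximizers with no random choice, as requested in \cite{BZ2}.

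\begin{theorem}\label{thm:rate}
Let $T$ be a linear automaton. There are a constant $C$ and a set $\cG\subset\N$ of density one such that, for every i.i.d. system $X$ with entropy $x$ and every intricacy,
\[
\bI^c(T^nX)\geq i^c(x)-C(\log n)^{-1/5},\qquad n\in\cG.
\]
Moreover $\bI^c(T^{n_j}X)\to i^c(x)$ along $n_j:=\sum_{i=1}^jd^{i^2}$.
\end{theorem}

We finally ask how fast \emph{any} local rules can create complexity in dimension one. Consider a ring of $2N$ neurons with independent initial states of arbitrary laws on $\F$. At each step, every neuron takes a new state which is a function of the states within distance two. The functions need not be linear and may depend on the neuron and on the step. Let $\I(N,n)$ be the largest neural complexity obtainable after $n$ steps.

\begin{theorem}\label{thm:speed}
There are constants $0<C_1<C_2$ such that, for every $n\geq1$ and every $N$ large enough depending on $n$,
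\[
\frac{C_1}{n^2}\leq\frac14-\frac{\I(N,n)}{2N}\leq\frac{C_2}{n^2}.
\]
\end{theorem}

The proof of Theorem~\ref{thm:main} uses long runs of zeros in the base-$d$ expansion of $n$ to separate scales, as in the work on randomization \cite{Lind,PY2}. At each scale, adding blocks to one another increases the entropy of a sample. This is the mechanism of Ar\i kan's polarization \cite{Arikan}. Related arguments appear in \cite{LMP} for convolutions of stationary processes and in \cite{ASSV} for Reed--Muller codes. Here there are no independent copies to add, and no sites can be selected. The main new step, Lemma~\ref{lem:two}, applies the chain rule in two opposite orders to reduce a long linear combination of blocks to its two extreme terms. The ergodic theorem then makes these terms independent on average.

The fast dynamics in Theorem~\ref{thm:speed} builds a random convolutional code, analyzed in the manner of Viterbi \cite{Viterbi}. The obstruction is the fluctuation of the sample density, which also limits shallow quantum codes in dimension one \cite{GKHJF}.

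\subsection{Further questions}
Our proof of Theorem~\ref{thm:main} needs linearity and a prime alphabet. It would be very interesting to prove the same result for a nonlinear automaton. The strong randomizers of \cite{HST} are natural candidates for convergence without exceptional times.

Second, the rules that attain the speed $n^{-2}$ vary in space and time. We do not know the true speed of $1+\sigma$, nor the optimal speed when $D\geq2$.

Finally, linear automata maximize complexity at the entropy they are given. Can a homogeneous local rule also select the best entropy, $x=1/2$?

\subsection{Organization of the paper}
Sec.~\ref{sec:stat} reduces all intricacies of a stationary system to one number, its defect, and gives examples. Sec.~\ref{sec:gain} shows that a linear automaton acting at a large scale decreases the defect. In Sec.~\ref{sec:conv} we iterate this estimate and prove Theorems~\ref{thm:main} and~\ref{thm:rate}. Sec.~\ref{sec:speed} proves Theorem~\ref{thm:speed}. An Appendix contains the two facts on entropy that we use besides the standard ones in \cite{CT}.

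\section{Stationary systems}\label{sec:stat}

\subsection{Definition}
Let $Z$ be a stationary system with entropy $x$, and $S$ a $p$-sample of $\Z^D$. We identify $S$ with its indicator process. Then $(S,Z\un_S)$ is stationary and the limit
\begin{equation}\label{eq:profile}
h_Z(p):=\lim_{N\to\infty}N^{-D}\H_{Z_{\Lambda_N}}(p)=h(S,Z\un_S)-h(S)
\end{equation}
exists. This is the analogue of the entropy profile of \cite{BZ2}. We have $h_Z(p)\leq p\wedge x$. Tiling a large cube by translates of $\Lambda_q$ gives
\begin{equation}\label{eq:tile}
\H_{Z_{\Lambda_q}}(p)\geq q^Dh_Z(p).
\end{equation}
By dominated convergence, $\bI^c(Z)=2\int h_Z\,d\lambda_c-x$.

\begin{definition}
The {\bf defect} of $Z$ and its {\bf excess entropy} at scale $q$ are
\[
\Delta(Z):=x-h_Z(x),\qquad \eta_q(Z):=q^{-D}\H(Z_{\Lambda_q})-x .
\]
\end{definition}

Both are non-negative, and $\eta_q(Z)\to0$ as $q\to\infty$.

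\subsection{Basic properties}
We write $\prec$ for the lexicographic order on $\Z^D$, which is translation invariant, and $Z_{\prec t}:=(Z_s)_{s\prec t}$.

\begin{lemma}\label{lem:defect}
For every system $Y=(Y_i)_{i\in I}$ and every $x\in[0,1]$,
\begin{equation}\label{eq:lower}
\frac{\I^c(Y)}{|I|}\geq i^c(x)-2\Big(x-\frac{\H_Y(x)}{|I|}\Big)-\Big(\frac{\H(Y)}{|I|}-x\Big).
\end{equation}
A stationary system $Z$ with entropy $x$ satisfies
\[
i^c(x)-2\Delta(Z)\leq\bI^c(Z)\leq i^c(x).
\]
\end{lemma}

\begin{proof}
Adding a site to a set increases its entropy by an amount between $0$ and $1$. Coupling the samples monotonically, we see that $\H_Y(p)$ and $p|I|-\H_Y(p)$ are non-decreasing in $p$. Hence $\H_Y(p)\geq\H_Y(x)-|I|(x-p\wedge x)$, and \eqref{eq:intricacy} gives \eqref{eq:lower}. For the second claim, apply \eqref{eq:lower} and \eqref{eq:upper} to $Z_{\Lambda_N}$ and let $N\to\infty$.
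\end{proof}

\begin{lemma}\label{lem:conserve}
If $T$ is a linear automaton and $Z$ is stationary, then $h(TZ)=h(Z)$.
\end{lemma}

\begin{proof}
Since $W:=TZ$ is a factor of $Z$, we have $h(W)\leq h(Z)$. After a shift we may assume that the smallest $v$ with $f_v\neq0$ is $0$. Then $W_{\prec0}$ and $W_0-f_0Z_0$ are functions of $Z_{\prec0}$. By Lemma~\ref{lem:pinsker},
\[
h(W)=\H(W_0\mid W_{\prec0})\geq\H(Z_0\mid Z_{\prec0})=h(Z).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:local}
If $Z$ is stationary with entropy $x>0$, then for every finite $K\subset\Z^D$,
\[
|K|-\H(Z_K)\leq|K|\,x^{-|K|}\Delta(Z).
\]
\end{lemma}

\begin{proof}
Let $S$ be an $x$-sample and $t\in K$. Lemma~\ref{lem:pinsker} gives
\[
\Delta(Z)=x\big[1-\H(Z_t\mid S,(Z\un_S)_{\prec t})\big].
\]
With probability at least $x^{|K|-1}$, $S$ contains $K_t:=\{s\in K:s\prec t\}$. So $\Delta(Z)\geq x^{|K|}[1-\H(Z_t\mid Z_{K_t})]$. Sum over $t\in K$.
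\end{proof}

In particular $\Delta(Z)>0$ whenever $0<x<1$. As $h_Z$ is continuous, no such system has neural complexity exactly $x(1-x)$.

\subsection{Simple examples}

\begin{example}[Local uniformity without maximal complexity]\label{ex:repeat}
Cut $\Z$ into blocks of length $2L$, with a uniformly random origin. Fill each block with an independent uniform word of length $L$, written twice. The entropy is $1/2$, and the law tends weakly to the uniform one as $L\to\infty$. But given the origin, the system consists of independent pairs of equal neurons. Each pair contributes $1/3$, so the neural complexity per site is $1/6$ for all $L$.
\end{example}

\begin{example}[Exceptional times]\label{ex:times}
Let $X$ be i.i.d. with entropy $0<x<1$, and $q$ a power of $d$. Then $T^q=f(\sigma^q)$, so $T^qX$ consists of $q^D$ interleaved independent copies of $TX$. Its neural complexity per site is that of $TX$, which is less than $x(1-x)$.
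\end{example}

\begin{example}[An ergodic system that does not relax]\label{ex:period}
Let $d=2$ and $T=1+\sigma$. Choose one of the two parity classes of $\Z$ at random. Put independent uniform bits on it and zeros on the other. This system is ergodic, has entropy $1/2$, and its law is fixed by $T^2=1+\sigma^2$. Its neural complexity per site alternates between $0$ and $1/6$.
\end{example}

\section{Decrease of the defect at a large scale}\label{sec:gain}

In this section we fix a linear automaton $T=f(\sigma)$, a stationary system $Z$ with entropy $x$, and an integer $q\geq1$. We study the systems
\[
W_m:=f^m(\sigma^q)Z,\qquad m\geq0,
\]
which all have entropy $x$. Let $v_-\prec v_+$ be the smallest and the largest exponents in $f$, and $v:=v_+-v_-$. Put $Q:=\Lambda_q$ and cut $Z$ into blocks $Z^j:=(Z_{qj+t})_{t\in Q}$, $j\in\Z^D$. We abbreviate
\[
\Delta:=\Delta(Z),\qquad\eta:=\eta_q(Z),\qquad\kappa:=\tfrac12d^{-4}.
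\]

\begin{prop}\label{prop:gain}
The following hold.
\begin{enumerate}
\item For all $m\geq0$, $\Delta(W_m)\leq\Delta+\eta$.
\item If $m\geq1$ and the blocks $Z^0$ and $Z^{-mv}$ are independent, then
\[
\Delta(W_m)\leq\Delta-\kappa\Delta^3+\eta.
\]
\item If $Z$ is totally ergodic and $\beta>0$, there is $M$ such that every interval $J\subset\N$ with $|J|\geq M$ satisfies
\[
\frac1{|J|}\sum_{m\in J}\Delta(W_m)\leq\Delta-\kappa\Delta^3+2\eta+\beta.
\]
\end{enumerate}
\end{prop}

The defect measures two things at once: how far an $x$-sample is from being uniform, and how much of the system it leaves undetermined. When two blocks are added, the undetermined part of one makes the sample of the other more uniform. The next two lemmas quantify this.

Let $R$ and $R'$ be independent $x$-samples of $Q$. For a pair $(A,B)$ of $\F^Q$-valued variables with joint law $P$, and $\gamma\in\F\setminus\{0\}$, we define
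\[
\Psi_\gamma(P):=\H\big((A+\gamma B)_R\mid R,R',B_{R'}\big).
\]
We also set $F:=\H(Z^0_R\mid R)$. The process of blocks has entropy $|Q|x$, so Lemma~\ref{lem:pinsker} gives
\begin{equation}\label{eq:eta}
\MI(Z^0,Z^{\prec0})=\H(Z^0)-|Q|x=|Q|\eta .
\end{equation}

\subsection{Reduction to two blocks}
Let $P_m$ be the law of $(Z^0,Z^{-mv})$ and $\gamma_m:=(f_{v_+}/f_{v_-})^m$.

\begin{lemma}\label{lem:two}
For $m\geq1$, the quantity $\Gamma:=|Q|\,h_{W_m}(x)$ satisfies
\begin{equation}\label{eq:two}
\Gamma\geq F-|Q|\eta
\qquad\text{and}\qquad
\Gamma\geq\tfrac12\big(F+\Psi_{\gamma_m}(P_m)\big)-|Q|\eta .
\end{equation}
\end{lemma}

\begin{proof}
The extreme exponents of $f^m$ are $mv_\pm$, with coefficients $f_{v_\pm}^m$. Shifting $W:=W_m$ and multiplying it by a nonzero scalar do not change $\Gamma$. So, with $u:=mv$ and $\gamma:=\gamma_m$, we may assume that its blocks are
\begin{equation}\label{eq:blocks}
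W^j=Z^j+\sum_{0\prec l\prec u}g_lZ^{j-l}+\gamma Z^{j-u}
\end{equation}
for finitely many nonzero $g_l\in\F$. Put $A:=Z^0$ and $B:=Z^{-u}$.

Let $S$ be an $x$-sample of $\Z^D$, with blocks $S^j\subset Q$. We take $R=S^0$, and $R'$ independent of $(Z,S)$. The process $V^j:=(S^j,W^j_{S^j})$ is stationary. By \eqref{eq:profile}, its entropy exceeds that of $(S^j)_j$ by $\Gamma$. Since $R$ is independent of $V^{\prec0}$, Lemma~\ref{lem:pinsker} yields
\begin{equation}\label{eq:Gamma}
\Gamma=\H(W^0_R\mid R,V^{\prec0}).
\end{equation}
By \eqref{eq:blocks}, $V^{\prec0}$ and $W^0-A$ are functions of $(Z^{\prec0},S^{\prec0})$. Therefore $\Gamma\geq\H(A_R\mid R,Z^{\prec0})\geq F-|Q|\eta$ by \eqref{eq:eta}. This is the first inequality.

For the second, let
\[
\cC:=\big(V^{\prec0},\,(Z^j)_{-u\prec j\prec0}\big).
\]
Then $\cC$ determines the middle sum in $W^0$, and $(A,B,\cC)$ is independent of $(R,R')$. From \eqref{eq:Gamma} we get
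\begin{equation}\label{eq:forward}
\Gamma\geq\H\big((A+\gamma B)_R\mid R,\cC\big).
\end{equation}
We shall show that $\cC$ can be replaced by $(R',B_{R'})$ at a small cost.

To this end we use the reverse order. The process $(Z^j,V^j)_j$ has the same entropy as $(Z^j,S^j)_j$, each being a factor of the other. Lemma~\ref{lem:pinsker} for the reverse order thus gives
\[
\H(B\mid Z^{\succ-u},V)=|Q|x-\Gamma ,
\]
where $V$ stands for the whole process. The variables $\cC$, $A$ and $R$ are functions of $(Z^{\succ-u},V)$. So is $B_R$, by \eqref{eq:blocks} with $j=0$. Hence
\[
\H(B\mid\cC,A,R,B_R)\geq|Q|x-\Gamma.
\]
On the other hand $\H(B\mid R,B_R)=\H(B)-F=|Q|(x+\eta)-F$. Subtracting, we obtain
\[
\MI\big(B,(\cC,A)\mid R,B_R\big)\leq\Gamma-F+|Q|\eta .
\]
Now $(A,B,\cC,R)$ and $(A,B,\cC,R')$ have the same law, so the same bound holds with $R'$ in place of $R$. Next, $B$ and $\cC$ are functions of $(Z^{\prec0},S^{\prec0})$, so \eqref{eq:eta} gives $\MI(A,\cC\mid R',B_{R'})\leq|Q|\eta$. By the chain rule,
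\begin{equation}\label{eq:backward}
\begin{split}
\MI\big((A,B),\cC\mid R',B_{R'}\big)
&=\MI(A,\cC\mid R',B_{R'})+\MI(B,\cC\mid A,R',B_{R'})\\
&\leq\Gamma-F+2|Q|\eta .
\end{split}
\end{equation}
Finally, add $(R',B_{R'})$ to the conditioning in \eqref{eq:forward}, and then remove $\cC$. As $R$ is independent of $(A,B,\cC,R')$, the removal increases the entropy by at most the left side of \eqref{eq:backward}. Thus
\[
\Gamma\geq\Psi_\gamma(P_m)-(\Gamma-F+2|Q|\eta),
\]
which is the second inequality.
\end{proof}

\subsection{Two independent blocks}

\begin{lemma}\label{lem:indep}
Let $\nu$ be the law of $Z^0$. For every $\gamma\neq0$,
\[
\Psi_\gamma(\nu\otimes\nu)\geq F+2\kappa\Delta^2\,(|Q|x-F).
\]
\end{lemma}

\begin{proof}
Let $A$ and $B$ be independent with law $\nu$. For $t\in Q$ let $Q_t:=\{s\in Q:s\prec t\}$ and
\[
\cU_t:=(R\cap Q_t,A_{R\cap Q_t}),\qquad\cV_t:=(R',B_{R'},B_{Q_t}).
\]
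The pairs $(A_t,\cU_t)$ and $(B_t,\cV_t)$ are independent, and together they are independent of $R\setminus Q_t$. Since $t\in R$ with probability $x$, the chain rule gives
\begin{equation}\label{eq:chain}
F=x\sum_{t\in Q}\H(A_t\mid\cU_t),\qquad
\Psi_\gamma(\nu\otimes\nu)\geq x\sum_{t\in Q}\H(A_t+\gamma B_t\mid\cU_t,\cV_t).
\end{equation}
Let $S$ be an $x$-sample of $\Z^D$. Conditioning on sites outside $Q$ can only decrease entropy, so Lemma~\ref{lem:pinsker} and \eqref{eq:profile} give, for every $t\in Q$,
\[
\H(B_t\mid\cV_t)\geq\H(Z_t\mid Z_{\prec t},S,Z\un_S)=h(Z,S)-h(S,Z\un_S)=\Delta .
\]
By Lemma~\ref{lem:sum},
\[
\H(A_t+\gamma B_t\mid\cU_t,\cV_t)\geq\H(A_t\mid\cU_t)+2\kappa\Delta^2\big(1-\H(A_t\mid\cU_t)\big).
\]
Insert this in \eqref{eq:chain}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gain}}
Write $F=|Q|(x-\delta)$. By \eqref{eq:tile}, $\delta\leq\Delta$. The first inequality in \eqref{eq:two} gives point (1), the case $m=0$ being trivial. The second inequality and Lemma~\ref{lem:indep} give, for $m\geq1$,
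\[
\Delta(W_m)\leq(1-\kappa\Delta^2)\,\delta+\eta+e_m,\qquad
e_m:=\frac{\Psi_{\gamma_m}(\nu\otimes\nu)-\Psi_{\gamma_m}(P_m)}{2|Q|}.
\]
Hence
\begin{equation}\label{eq:em}
\Delta(W_m)\leq\Delta-\kappa\Delta^3+\eta+e_m .
\end{equation}
In point (2), $e_m=0$ and we are done.

For point (3), we may discard $m=0$ and treat separately each residue class modulo $d-1$. So let $m$ be uniform on a progression $J'$ of positive integers with step $d-1$, independently of $(Z,R,R')$. On $J'$ the coefficient $\gamma_m$ is a constant $\gamma$. The pair $(A,B):=(Z^0,Z^{-mv})$ has law $\bar P:=\E P_m$, and both its marginals given $m$ are $\nu$. Therefore
\[
\begin{split}
\Psi_\gamma(\bar P)-\E\Psi_\gamma(P_m)
&=\MI\big((A+\gamma B)_R,\,m\mid R,R',B_{R'}\big)\leq\MI\big((A,B),m\big)\\
&\leq2\H(\nu)-\H(A,B\mid m)=\MI(A,B\mid m)\leq|Q|\eta,
\end{split}
\]
where the last step is \eqref{eq:eta}. The law of $Z$ is ergodic under $\sigma^{(d-1)qv}$. By the mean ergodic theorem, $\bar P\to\nu\otimes\nu$ as $|J'|\to\infty$. This is uniform in the first term of $J'$, because the shift preserves $L^2$ norms. Since $\Psi_\gamma$ is continuous, $\E e_m\leq\eta/2+o(1)$. Averaging \eqref{eq:em} proves point (3). \qed

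\section{Convergence to maximal intricacy}\label{sec:conv}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:rate}. If $q$ is a power of $d$, then $f(\sigma)^q=f(\sigma^q)$, so
\begin{equation}\label{eq:frob}
T^{a+qm}X=f^m(\sigma^q)\,T^aX .
\end{equation}
Proposition~\ref{prop:gain} therefore applies with $Z=T^aX$. The block $(T^aX)_{\Lambda_q}$ is a function of $X$ on a cube of side $q+2ra$ containing $\Lambda_q$. Together with Lemma~\ref{lem:conserve}, this gives
\begin{equation}\label{eq:gap}
\eta_q(T^aX)\leq\eta_q(X)+(1+2ra/q)^D-1 .
\end{equation}
So the error $\eta$ is small when $q$ is large and $a/q$ is small, that is, just above a long run of zero digits.

\subsection{Good progressions}

\begin{prop}\label{prop:good}
Let $X$ be totally ergodic and $0<\eps<1$. There are finitely many disjoint progressions $a+q\N$, of total density at least $1-\eps$, such that in each of them $q$ is a power of $d$ and
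\[
ra\leq q,\qquad\Delta(T^aX)\leq\eps,\qquad\eta_q(T^aX)\leq\eps .
\]
\end{prop}

\begin{proof}
Let $\beta:=\kappa\eps^4/8$. By \eqref{eq:gap} we can choose $G\geq1$ with $d^G\geq r$, and then $k_0\geq G$, such that
\begin{equation}\label{eq:small}
\eta_{d^k}(T^aX)\leq\beta\qquad\text{whenever }k\geq k_0\text{ and }a<d^{k-G}.
\end{equation}
Let $\omega_0,\omega_1,\dots$ be independent uniform digits in $\{0,\dots,d-1\}$ and $a_k:=\sum_{j<k}\omega_jd^j$. Call $k\geq k_0$ a \emph{gap} if $\omega_{k-G}=\dots=\omega_{k-1}=0$. Then $a_k<d^{k-G}$. Almost surely there are infinitely many gaps.

We define stopping times $\tau_0<\tau_1<\cdots$ for the filtration generated by $(a_k)$, and write $\Delta_i:=\Delta(T^{a_{\tau_i}}X)$. Let $\tau_0$ be the first gap. Suppose that $\tau_i=k$ and $a_k=a$. The system $Z=T^aX$ is totally ergodic, being a factor of $X$. Choose $\ell=\ell(k,a)$ such that $d^\ell$ is at least the number $M$ given by Proposition~\ref{prop:gain}(3) for $Z$, $q=d^k$ and $\beta$. Let $\tau_{i+1}$ be the first gap not smaller than $k+\ell+G$.

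Given $\tau_i=k$ and $a_k=a$, the time $\tau_{i+1}$ depends only on the digits $\omega_j$ with $j\geq k+\ell$. Conditionally on these digits as well, $a_{\tau_{i+1}}=a+qm$ with $m$ uniform on an interval of length $d^\ell$. By \eqref{eq:frob}, \eqref{eq:small} and Proposition~\ref{prop:gain}(3),
\[
\E\Delta_{i+1}\leq\E\Delta_i-\kappa\,\E\Delta_i^3+3\beta .
\]
Sum over $0\leq i<K$ with $K\geq1/\beta$. Since $0\leq\Delta_i\leq1$, some $i$ satisfies $\kappa\,\E\Delta_i^3\leq4\beta$. For this $i$, Markov's inequality gives $\bbP(\Delta_i>\eps)\leq\eps/2$.

As $\tau_i$ is a stopping time, each non-empty event $\{\tau_i=k,\ a_k=a\}$ equals $\{a_k=a\}$ and has probability $d^{-k}$. These events are disjoint, hence so are the progressions $a+d^k\N$. Keep finitely many on which $\Delta_i\leq\eps$, with total probability at least $1-\eps$. The other two conditions hold because $k$ is a gap.
\end{proof}

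\subsection{Proof of Theorem \ref{thm:main}}
We may assume $\eps<1$. Apply Proposition~\ref{prop:good} with $\eps':=\eps/5$, and let $\cG$ be the union of the progressions. Let $n=a+qm\in\cG$. By \eqref{eq:frob} and Proposition~\ref{prop:gain}(1), $\Delta(T^nX)\leq2\eps'$. Point (1) follows from Lemmas~\ref{lem:defect} and~\ref{lem:conserve}. Convergence along a set of density one follows by the usual diagonal argument.

For point (2), put $Z:=T_N^a(X_{\Lambda_N})$ and $W:=T_N^n(X_{\Lambda_N})$. Cut $\Lambda_N$ into consecutive blocks of length $q$, the last one possibly shorter. The identity \eqref{eq:frob} holds for the truncated shift too. Thus $W^j$ is a nonzero multiple of $Z^j$ plus a function of $Z^{<j}$. For an $x$-sample $S$, the chain rule gives
\[
\begin{split}
\H_W(x)&\geq\sum_j\H(Z^j_{S^j}\mid S,Z^{<j})
\geq\sum_j\big[\H_{Z^j}(x)-\MI(Z^j,Z^{<j})\big]\\
&=\H(Z)-\sum_j\big[\H(Z^j)-\H_{Z^j}(x)\big].
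\end{split}
\]
Since $ra\leq q$, every block of $Z$ except the first and the last is a full block of the stationary system $T^aX$. By \eqref{eq:tile}, it contributes at most
\[
q\big[\eta_q(T^aX)+\Delta(T^aX)\big]\leq2q\eps'
\]
to the last sum. The two remaining blocks contribute at most $2q$. As $T_N$ is a bijection, $\H(Z)=\H(W)=\H(X_{\Lambda_N})\geq Nx$. Hence
\[
\frac{\H_W(x)}N\geq x-2\eps'-\frac{2q}N .
\]
Only finitely many values of $q$ occur, $\H(X_{\Lambda_N})/N\to x$, and every $i^c$ is $1$-Lipschitz. So \eqref{eq:lower} and \eqref{eq:upper} give point (2), for $N$ larger than some $N_0$ independent of $n$ and $c$. \qed

\subsection{Independent initial states}
For i.i.d. systems the defect is controlled directly by the digits of $n$. Below, $C$ denotes constants depending only on $d$, $D$ and $r$.

\begin{prop}\label{prop:digits}
Let $X$ be i.i.d. and $d^G\geq2r$. Suppose that the base-$d$ expansion of $n$ contains $K\geq1$ occurrences of the word made of a $1$ followed by $G+1$ zeros. Then
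\[
\Delta(T^nX)\leq C\big(K^{-1/2}+d^{-G/3}\big).
\]
\end{prop}

\begin{proof}
Let $k_1<\dots<k_K$ be such that the digits of $n$ of ranks $k_i-G,\dots,k_i$ are $0$ and that of rank $k_i+1$ is $1$. Let $a_i:=n\bmod d^{k_i}$, $a_{K+1}:=n$ and $\Delta_i:=\Delta(T^{a_i}X)$. With $q:=d^{k_i}$ we have $a_i<qd^{-G}$, and $a_{i+1}=a_i+qm$ for some $m\geq2$.

The blocks $Z^0$ and $Z^{-mv}$ of $Z:=T^{a_i}X$ depend on $X$ through two cubes of side $q+2ra_i\leq2q$, which differ by the translation $qmv$. These cubes are disjoint, so the blocks are independent. Moreover $\eta_q(X)=0$. By Proposition~\ref{prop:gain}(2) and \eqref{eq:gap},
\[
\Delta_{i+1}\leq\Delta_i-\kappa\Delta_i^3+\beta,\qquad\beta:=(1+2rd^{-G})^D-1\leq Cd^{-G}.
\]
Let $\Delta_*:=(2\beta/\kappa)^{1/3}$. If $\Delta_i\geq\Delta_*$, then $\Delta_{i+1}\leq\Delta_i-\kappa\Delta_i^3/2$, whence $\Delta_{i+1}^{-2}\geq\Delta_i^{-2}+\kappa$. It also follows that the sequence stays below $\Delta_*+\beta$ once it is there. Thus $\Delta_{K+1}\leq\max\{(\kappa K)^{-1/2},\Delta_*+\beta\}$.
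\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By Lemma~\ref{lem:defect} it is enough to bound the defect. For each fixed $G$, the number of occurrences in $n_j$ tends to infinity. Hence $\Delta(T^{n_j}X)\to0$.

Now let $L$ be large, $n$ uniform in $[0,d^L)$, and $d^G\leq L^{3/5}<d^{G+1}$. The number of occurrences has mean $(L-G-1)d^{-G-2}\geq L^{2/5}/C$. Its variance is at most its mean, because occurrences cannot overlap and disjoint ones are independent. By Chebyshev's inequality it exceeds half its mean with probability at least $1-CL^{-2/5}$. On this event $\Delta(T^nX)\leq CL^{-1/5}$. Let $\cG$ consist, for each large $L$, of the integers in $[d^{L-1},d^L)$ for which the event occurs.
\end{proof}

\section{The optimal speed}\label{sec:speed}

In this section we prove Theorem~\ref{thm:speed}. Here $C$ and $\alpha$ denote positive constants depending only on $d$, which may change from line to line.

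\subsection{A limit on all local rules}
Let $X$ be the state of the ring after $n$ steps, and $x:=\H(X)/2N$. By \eqref{eq:intricacy} and the bound $\H_X(p)\leq2N(p\wedge x)$,
\begin{equation}\label{eq:loss}
\frac{\I(X)}{2N}\leq x(1-x)-2\int_0^x\Big(p-\frac{\H_X(p)}{2N}\Big)dp ,
\end{equation}
and the integrand is non-negative. If $x\notin[1/4,3/4]$, then $\I(X)/2N\leq3/16$ and we are done. So assume $x\in[1/4,3/4]$.

Each neuron is a function of the initial states within distance $2n$. For an arc $B$, at most $8n$ initial states can influence both $X_B$ and $X_{B^c}$. The initial states being independent, $\MI(X_B,X_{B^c})\leq8n$.

Let $L:=\max\{(8n+1)^2,L_0\}$, where $L_0\geq64$ is an absolute constant chosen below. Take $k:=\lfloor2N/L\rfloor$ disjoint arcs $B_j$ of length $L$, and assume $k\geq L$. By the chain rule,
\[
\frac1k\sum_j\H(X_{B_j})\leq\frac{\H(X)}k+8n\leq xL+\sqrt L .
\]
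For each fixed $S$ we have $\H(X_{S\cap B_j})\leq\min\{|S\cap B_j|,\H(X_{B_j})\}$. Let $\xi$ be binomial with parameters $(L,p)$. Since $y\mapsto\E\min\{\xi,y\}$ is concave and non-decreasing,
\[
\frac{\H_X(p)}{2N}\leq\frac1L\,\E\min\{\xi,xL+\sqrt L\}+\frac L{2N}.
\]
For $x-L^{-1/2}\leq p\leq x$, it follows that
\[
p-\frac{\H_X(p)}{2N}\geq\frac1L\,\E\big(\xi-pL-2\sqrt L\big)_+-\frac L{2N}\geq\frac\alpha{\sqrt L}-\frac L{2N}.
\]
The last step holds for $L_0$ large enough by the central limit theorem, which is uniform in $p\in[1/8,3/4]$. For $N$ large, \eqref{eq:loss} now gives $\I(X)/2N\leq1/4-\alpha/L$. This is the lower bound in Theorem~\ref{thm:speed}.

\subsection{Rules that attain the limit}
Label the neurons around the ring as $\dots,a_t,b_t,a_{t+1},b_{t+1},\dots$, with $t\in\Z/N\Z$, and assume $N>n^4$. The states of the $a_t$ are uniform and never change. The states of the $b_t$ start at $0$, and step $k$ is
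\[
X_{b_t}\leftarrow X_{b_{t-1}}+g_{k,t}X_{a_t}.
\]
We choose the coefficients $g_{k,t}$ independent and uniform in $\F$. Entropies are computed for fixed coefficients, and then averaged. It is enough to prove that $\E\,\I(X)/2N\geq1/4-Cn^{-2}$.

After $n$ steps, $X$ is uniform on the subspace $\cK:=\{(e,Me):e\in\F^N\}$. The entries $M_{t,t-l}=g_{n-l,t-l}$, $0\leq l<n$, are independent and uniform, and the other entries vanish. In particular $\H(X)=N$. For a $p$-sample $S$, set
\[
\pi(p):=\frac1{2N}\sum_i\E\,\H(X_i\mid S,X_{S\setminus\{i\}}).
\]
This function is non-increasing. Differentiating the polynomial $\H_X(p)$ gives $\E\H_X(p)=2N\int_0^p\pi$, the area theorem of \cite{AKB}.

For fixed $S$, the entropy $\H(X_i\mid X_{S\setminus\{i\}})$ is $0$ or $1$. It is $1$ if and only if some vector of $\cK$ vanishes on $S\setminus\{i\}$ but not at $i$. It is $0$ if and only if some vector of $\cK^\perp=\{(-M^{\top}w,w)\}$ vanishes on $S^c\setminus\{i\}$ but not at $i$. After exchanging the two layers and reflecting $t$, the subspace $\cK^\perp$ has the same law as $\cK$. Therefore $\pi(1-p)=1-\pi(p)$, and \eqref{eq:intricacy} becomes
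\begin{equation}\label{eq:area}
\frac{\E\,\I(X)}{2N}=2\int_0^1(1-p)\pi(p)\,dp-\frac12=\frac14-4\int_0^{1/2}s\,\pi(\tfrac12+s)\,ds .
\end{equation}

\begin{lemma}\label{lem:pi}
For $1/n\leq s\leq1/4$, we have $\pi(\frac12+s)\leq2e^{-sn/5}+Ce^{-\alpha n}$.
\end{lemma}

\begin{proof}
Let $p=\frac12+s$. By rotation invariance we may take $i\in\{a_0,b_0\}$. Suppose that $(e,Me)$ vanishes on $S\setminus\{i\}$ but not at $i$. The set
\[
U(e):=\operatorname{supp}(e)+\{0,\dots,n-1\}
\]
contains $0$. Let $J$ be its connected component containing $0$, which is an arc or the whole ring. Replacing $e$ by $e\un_J$ leaves $(e,Me)$ unchanged over $J$ and makes it zero elsewhere. So we may assume $U(e)=J$. If $J$ is not the whole ring, $e$ vanishes on the set $J^*$ of its last $n-1$ points. If $J$ is the whole ring, put $J^*:=\emptyset$.

For a fixed $e$ with $U(e)=J$, the variables $(Me)_t$, $t\in J$, are independent and uniform. Given $S$, the number of candidates $e$ is at most $d^{1+\#\{t\in J\setminus J^*:\,a_t\notin S\}}$. Each succeeds with probability at most $d^{1-\#\{t\in J:\,b_t\in S\}}$. So, given $S$, the probability that some $e$ with $U(e)=J$ succeeds is at most $y_J:=\min\{1,d^{2+\Sigma_J-\mu_J}\}$, where
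\[
\Sigma_J:=\sum_{t\in J}\big(\un_{a_t\notin S}-\un_{b_t\in S}\big),\qquad
\mu_J:=\#\{t\in J^*:a_t\notin S\}.
\]
Letting $J$ range over the connected sets containing $0$ with $|J|\geq n$, we get
\begin{equation}\label{eq:union}
\pi(p)\leq\bbP\Big(\max_J\Sigma_J\geq\frac n{10}\Big)+\sum_J\E\Big[y_J\,;\ \Sigma_J<\frac n{10}\Big].
\end{equation}

The summands $\zeta_t$ of $\Sigma_J$ are i.i.d., lie in $[-1,1]$ and have mean $-2s$. Hoeffding's lemma gives $\E e^{4s\zeta_t}\leq1$. If $\Sigma_J\geq n/10$, then one of the two walks $\zeta_0+\zeta_1+\cdots$ and $\zeta_{-1}+\zeta_{-2}+\cdots$ reaches $n/20$ within $N$ steps. By the maximal inequality for supermartingales, the first term of \eqref{eq:union} is at most $2e^{-sn/5}$.

In the second term there are at most $\ell$ sets $J$ of size $\ell$. If $\ell\leq n^4$, then $J$ is a proper arc and $\mu_J$ is binomial with parameters $(n-1,1-p)$, where $1-p\geq1/4$. So $J$ contributes at most
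\[
\bbP(\mu_J<n/5)+d^{2-n/10}\leq Ce^{-\alpha n}.
\]
If $\ell>n^4$, Hoeffding's inequality shows that $J$ contributes at most
\[
\bbP(\Sigma_J>-s\ell)+d^{2-s\ell}\leq Ce^{-\alpha s^2\ell}\leq Ce^{-\alpha\ell/n^2}.
\]
Summing over $J$ gives at most $Ce^{-\alpha n}$ in both ranges.
\end{proof}

For $s<1/n$ we use $\pi\leq1$, and for $s>1/4$ we use the monotonicity of $\pi$. With Lemma~\ref{lem:pi}, the last integral in \eqref{eq:area} is at most $Cn^{-2}$. Theorem~\ref{thm:speed} is proved. \qed

\appendix

\section{Entropy}

\subsection{Entropy and the past}
The following is the classical formula of Pinsker.

\begin{lemma}\label{lem:pinsker}
Let $U$ and $V$ be jointly stationary processes on $\Z^D$ with finitely many values, and let $\prec$ be the lexicographic order or its reverse. Then
\[
h(U,V)-h(V)=\H(U_0\mid U_{\prec0},V).
\]
In particular $h(U)=\H(U_0\mid U_{\prec0})$.
\end{lemma}

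\begin{proof}
For a cube $\Lambda$, the chain rule gives
\[
\H(U_\Lambda,V_\Lambda)-\H(V_\Lambda)=\sum_{t\in\Lambda}\H\big(U_t\mid(U_s)_{s\in\Lambda,\,s\prec t},\,V_\Lambda\big).
\]
By stationarity and martingale convergence, the summand tends to $\H(U_0\mid U_{\prec0},V)$ as the distance from $t$ to $\Lambda^c$ tends to infinity. Divide by $|\Lambda|$.
\end{proof}

\subsection{Entropy of a sum}
The next inequality is a crude form of the lemma of Wyner and Ziv \cite{WZ}. See \cite{GV} for sharper estimates over prime fields.

\begin{lemma}\label{lem:sum}
Let $(U,\cU)$ and $(V,\cV)$ be independent pairs, with $U$ and $V$ taking values in $\F$. Then
\[
\H(U+V\mid\cU,\cV)\geq\H(U\mid\cU)+d^{-4}\big(1-\H(U\mid\cU)\big)\H(V\mid\cV)^2 .
\]
\end{lemma}

\begin{proof}
By independence and Jensen's inequality, it suffices to treat the case without conditioning. Let $\mu$ and $\nu$ be the laws of $U$ and $V$, and $\hat\mu(k):=\E e^{2\pi ikU/d}$. We have $\H(U+V)-\H(U)=\MI(V,U+V)$. Pinsker's inequality, the bound $\|\cdot\|_1\geq\|\cdot\|_2$ and Parseval's identity give
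\[
\begin{split}
\ln d\cdot\MI(V,U+V)&\geq\frac12\sum_y\nu(y)\,\|\mu(\cdot-y)-\mu*\nu\|_2^2\\
&=\frac1{2d}\sum_{k\neq0}|\hat\mu(k)|^2\big(1-|\hat\nu(k)|^2\big).
\end{split}
\]
Let $V'$ be an independent copy of $V$ and $\theta:=\bbP(V\neq V')$. Since $d$ is prime, for $k\neq0$,
\[
1-|\hat\nu(k)|^2=\E\Big[1-\cos\frac{2\pi k(V-V')}d\Big]\geq\frac{8\theta}{d^2}.
\]
From $y\ln(1/y)\leq\sqrt{y(1-y)}$ on $[0,1]$ and the Cauchy--Schwarz inequality, $\ln d\cdot\H(V)\leq\sqrt{d\theta}$. From $\ln y\leq y-1$,
\[
\ln d\cdot(1-\H(U))\leq d\sum_y\mu(y)^2-1=\sum_{k\neq0}|\hat\mu(k)|^2 .
\]
These estimates give the claim with the constant $4(\ln d)^2d^{-4}\geq d^{-4}$.
\end{proof}

\end{document}
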